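\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Runge--Kutta Time Discretization without Order Reduction\\ for Nonlinear Initial Boundary Value Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Runge--Kutta methods for nonlinear evolution equations with inhomogeneous linear boundary conditions. Model cases are quasilinear parabolic equations, nonlinear Schr\"odinger equations and quasilinear hyperbolic systems in one space dimension. With the usual boundary values for the stages these methods lose their classical order. We introduce stage boundary values that consist of two parts. The first is obtained by discretizing the repeatedly differentiated boundary condition. The second is computed from a local polynomial fit of the current numerical solution. We show that the second part is never stiff, so that it cannot destroy stability. For methods of any classical order $p\ge3$ we then prove convergence of order $p$, provided the method is stable for the linearized problem with homogeneous boundary conditions. Fully discrete error bounds are derived for implicit methods without a CFL condition and for explicit methods under a standard one.
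\end{abstract}

\section{Introduction}
Runge--Kutta (RK) methods are a standard tool for the time integration of partial differential equations. It has been known since the 1980s that they lose accuracy on initial boundary value problems \cite{SVH,OR,LO}. If the stages are given the boundary values of the exact solution, the convergence order is governed by the stage order and not by the classical order $p$. Explicit methods, and diagonally implicit methods with an invertible coefficient matrix, have stage order one.

For linear problems with time-independent coefficients this loss can be avoided by correcting the boundary values of the stages \cite{CGAD,AM}. For nonlinear problems the data determine the correction only at low orders \cite{AGC,RSSZ}. At higher orders it contains normal derivatives of the unknown solution. If these are taken from the numerical solution, the boundary condition becomes a feedback loop whose stability has to be established. To our knowledge it has remained open whether there are \emph{computable stage boundary values that restore the order $p$ on nonlinear problems, for every $p$ and without a new step size restriction}. In this paper we construct such values.

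We start from an idea of Voulis and Reusken \cite{VR}, who treat discontinuous Galerkin (DG) time stepping for linear parabolic problems with a constraint $Bu=g$. They replace $g$ by its Radau projection, which amounts to discretizing the differentiated constraint $Bu'=g'$. The comparison function of the error analysis then satisfies the discrete constraint, and the discrete error lies in $\ker B$. We use this device $p$ times in succession. In the nonlinear case it does not give the whole trace of the comparison function. Our central observation is that it gives exactly the \emph{stiff} part of that trace.

There are three results. First, the remaining part of the trace can be evaluated on a local polynomial fit of the numerical solution, and the resulting \emph{feedback has Lipschitz constant $O(k)$}, where $k$ is the time step (Lemmas~\ref{lem:order} and~\ref{lem:eta}). Second, stability for the linearized homogeneous problem implies \emph{convergence of order $p$} for the nonlinear problem (Theorems~\ref{thm:abstract} and~\ref{thm:main}). Third, this carries over to \emph{fully discrete schemes}, both implicit and explicit (Theorems~\ref{thm:fem} and~\ref{thm:dg}). Earlier work is discussed further in Remark~\ref{rem:lit}.

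Section~\ref{sec:problem} describes the class of problems and gives examples. The method is defined in Section~\ref{sec:method} and analyzed in Section~\ref{sec:error}. Section~\ref{sec:full} adds the spatial discretization, and Section~\ref{sec:outlook} lists questions that remain open.

\section{Nonlinear evolution problem with linear constraints}\label{sec:problem}
\subsection{Formulation}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $I=[0,T]$. Functions on $\Omega$ may be vector valued, and $J^lv$ denotes the vector of all derivatives of $v$ of order at most $l$. A \emph{differential operator of order $l$} is a map of the form
\[
 N(t,v)(x)=\mathsf n(t,x,J^lv(x)),\qquad \mathsf n\in C^\infty .
\]
Let $F$ be a differential operator of order $\mu\ge1$. We fix $r\in(1,\infty)$ with $\mu r>d$ and put $X_0=L^r(\Omega)$, $X_1=W^{\mu,r}(\Omega)$, with norms $\|\cdot\|_0$, $\|\cdot\|_1$. The constraint operator $B$ is a bounded linear map from $X_1$ into some Banach space, and $V:=\ker B$. We consider the problem
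\begin{equation}\label{problem}
 u'=F(t,u),\qquad Bu=g,\qquad u(0)=u_0 .
\end{equation}
Throughout, $p\ge3$ is the classical order of the RK method.

\begin{assumption}\label{ass}
(i) Problem \eqref{problem} has a solution $u\in C^1(I;C(\bar\Omega))\cap C(I;C^{\mu(p+1)}(\bar\Omega))$.
(ii) The map $F:I\times X_1\to X_0$ has a Fr\'echet derivative $F'$ with respect to $v$, and $F'$ is Lipschitz continuous on bounded subsets of $I\times X_1$.
\end{assumption}

In (i), each of the $p+1$ time derivatives in the classical local error is paid for by $\mu$ space derivatives. Nothing is assumed to vanish on the boundary. For a constant $\omega\ge0$ we introduce the shifted linearization
\begin{equation}\label{defL}
 L(t):=F'(t,u(t))|_V-\omega .
\end{equation}
It is used only in the analysis.

We distinguish two types of linear problems. Let $Z_1\subset Z_0$ be Banach spaces with norms $\|\cdot\|_1,\|\cdot\|_0$; for \eqref{defL} these are $V\subset X_0$. Let $L(t):Z_1\to Z_0$ be bounded, densely defined in $Z_0$ and Lipschitz continuous in $t$, with $\|v\|_1\le C(\|v\|_0+\|L(t)v\|_0)$. Spaces are complexified where necessary, and $\Sigma_\theta:=\{z\in\mathbb C:|\arg(-z)|\le\theta\}\cup\{0\}$.
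\begin{itemize}
\item[(D)] $L(t)$ is maximal dissipative in $Z_0$ for a Hilbert norm $|\cdot|_t$. These norms are uniformly equivalent to $\|\cdot\|_0$, and $|v|_t\le(1+C|t-t'|)|v|_{t'}$.
\item[(P)] For some $\vartheta\in(0,\pi/2)$, the operator $z-L(t)$ is invertible with $\|(z-L(t))^{-1}\|\le C/(1+|z|)$ for all $z\notin\Sigma_\vartheta$.
\end{itemize}

\subsection{Examples}
In the following examples all coefficients are smooth and $\omega$ is sufficiently large. Assumption~\ref{ass}(ii) follows in each case from the Sobolev embedding theorem.

\begin{example}[Quasilinear parabolic equations]\label{ex:par}
Let $\partial\Omega$ be smooth, $\mu=2$ and $r>d$. Let $B$ be the Dirichlet trace and
\[
 F(t,v)=\sum_{i,j}\alpha_{ij}(t,x,v,\nabla v)\,\partial_i\partial_jv+\phi(t,x,v,\nabla v)
\]
for scalar $v$. If $(\alpha_{ij})$ is symmetric and positive definite along $u$, then (P) holds for any prescribed $\vartheta>0$, by Agmon's resolvent estimate \cite{Agmon}.
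\end{example}

\begin{example}[Schr\"odinger and Ginzburg--Landau equations]\label{ex:nls}
Let $d\le3$, let $\Omega$ be smooth or convex, and let $\mu=r=2$. Let $B$ be the Dirichlet trace and $F(t,v)=\zeta\Delta v+\phi(t,x,v)$ with $\zeta\ne0$ and $\operatorname{Re}\zeta\ge0$. Here $v$ takes values in $\mathbb C\cong\R^2$. The linearization is a bounded perturbation of $\zeta\Delta$, so (D) holds.
\end{example}

\begin{example}[Quasilinear hyperbolic systems]\label{ex:hyp}
Let $\Omega=(0,1)$, $\mu=1$, $r=2$, $F(v)=-M(v)v_x$ and $Bv=(B_0v(0),B_1v(1))$ with matrices $B_0,B_1$. Put $\nu_0=-1$, $\nu_1=1$. Suppose that $M(u)$ is invertible and that $H(u)M(u)$ is symmetric for a smooth symmetric positive definite $H$. Suppose also that, for $x=0,1$, the space $\ker B_x$ is maximal among the subspaces on which $\nu_xH(u)M(u)$ is nonnegative. Then (D) holds with $|v|_t^2=\int_\Omega v\cdot H(u(t))v$.
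\end{example}

\begin{remark}\label{rem:lit}
With unmodified boundary values, the error bounds for quasilinear parabolic problems are determined by the stage order \cite{LO,KLL,AL}. In the linear autonomous case the construction below reduces to corrections of the type found in \cite{CGAD,AM,RSSZ}. The effect of the projected data of \cite{VR} is studied numerically in \cite{DVHB}.

Taking the missing boundary derivatives from the numerical solution is not a new idea. It is used in \cite{Pathria,ZH,GLCG}, and for Rosenbrock and exponential methods in \cite{AMC,CM}. Least squares fits at the boundary are used in \cite{TWSN}. The results of this kind that we know are supported by experiments, or concern particular low orders, or bound $k$ in terms of the spatial mesh size.

A different route is to change the method. Examples are schemes of high weak stage order \cite{BKSS}, which are designed for linear problems, and the rational methods of \cite{ACP} for semilinear problems. We keep the RK method and change only its boundary values.

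The deduction of nonlinear convergence from linearized stability and a smooth comparison function goes back to Strang \cite{Strang}. The new ingredients here are the cancellation in Lemma~\ref{lem:order} and its use in Lemma~\ref{lem:eta}.
\end{remark}

\section{Runge--Kutta discretization}\label{sec:method}
Consider an $s$-stage method of classical order $p$, with matrix $A=(a_{ij})$, weights $b$ and nodes $c=A\one$, where $\one=(1,\dots,1)^T$. Its stability function is $R(z)=1+zb^T(I-zA)^{-1}\one$. We use a constant step $k\le1$ and write $t_n=nk\le T$ and $t_{ni}=t_n+c_ik$. The constants $C$ are independent of $k$, $n$ and, later, of the mesh size $h$.

\subsection{Expansion of the stages}
We first solve the stage equations as formal power series in $k$, ignoring the constraint. Put $y_{i,0}(t,v)=D_0(t,v)=v$ and
\begin{align}
 y_{i,j+1}&:=\frac1{j!}\sum_{l=1}^sa_{il}\,\partial_k^j\Big|_{k=0}F\Big(t+c_lk,\sum_{m\le j}k^my_{l,m}\Big),\label{defy}\\
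 D_{j+1}&:=\partial_k^j\Big|_{k=0}F\Big(t+k,\sum_{m\le j}\frac{k^m}{m!}D_m\Big).\label{defD}
\end{align}
By induction, $y_{i,j}$ and $D_j$ are differential operators of order $\mu j$. Assumption~\ref{ass}(i) and the equation give
\begin{equation}\label{timeder}
 u^{(j)}=D_j(t,u)\in C(I;C^{\mu(p+1-j)}(\bar\Omega)),\qquad 0\le j\le p+1 .
\end{equation}
We define
\begin{equation}\label{defN}
 N_{i,j}:=y_{i,j}-(A^j\one)_i\,D_j .
\end{equation}
In this difference the derivatives of highest order cancel.

\begin{lemma}\label{lem:order}
We have $N_{i,j}=0$ for $j\le2$. For $j\ge3$, $N_{i,j}$ is a differential operator of order $\mu(j-1)$.
\end{lemma}
\begin{proof}
Direct computation gives $y_{i,1}=c_iD_1$ and $y_{i,2}=(Ac)_iD_2$, which is the first claim. Let $j\ge1$. By the chain rule,
\[
 y_{i,j+1}=\sum_la_{il}F'(t,v)y_{l,j}+(\cdots),\qquad D_{j+1}=F'(t,v)D_j+(\cdots).
\]
The omitted terms are smooth functions of $t$, $x$ and of $J^\mu y_{l,m}$ or $J^\mu D_m$ with $m\le j-1$. They therefore have order $\mu j$. Since $(A^{j+1}\one)_i=\sum_la_{il}(A^j\one)_l$, we obtain
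\[
 N_{i,j+1}=\sum_la_{il}F'(t,v)N_{l,j}+(\text{an operator of order }\mu j).
\]
The second claim follows by induction.
\end{proof}

In the language of Butcher series, \eqref{defN} removes the unbranched tree with $j$ vertices. For autonomous $F$ the first nonzero term is
\[
 N_{i,3}=\big(\tfrac12Ac^2-A^2c\big)_i\,F''(v)\big(F(v),F(v)\big),
\]
where $c^2$ is taken componentwise. For the viscous Burgers equation, $F''(v)(F,F)=-2F\,\partial_xF$. The trace of this expression is not determined by the Dirichlet data.

\subsection{Time-discrete formulation}
Fix any $\Lambda>0$ and put $\delta:=\Lambda k^{1/\mu}$. We need a linear operator $S:X_0\to C^{\mu p}(\bar\Omega)$ such that, for $0\le l\le\mu p$,
\begin{equation}\label{propS}
\begin{gathered}
 \|Sv\|_{W^{l,r}}+\delta^{d/r}\|Sv\|_{W^{l,\infty}}\le C\delta^{-l}\|v\|_0,\\
 \|Sv-v\|_{W^{l,\infty}}\le C\delta^{\mu p-l}\|v\|_{C^{\mu p}}.
\end{gathered}
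\end{equation}
A standard choice is the following. Take a maximal $\delta$-separated set of points $\xi\in\bar\Omega$. Take a smooth partition of unity $\chi_\xi$ subordinate to the balls $\mathcal B_\xi$ of radius $2\delta$ around these points, with $|\partial^\alpha\chi_\xi|\le C\delta^{-|\alpha|}$. Let $P_\xi v$ be the least squares fit of $v$ on $\Omega\cap\mathcal B_\xi$ by a polynomial of degree $\mu p-1$, and set $Sv=\sum_\xi\chi_\xi P_\xi v$.

The set $\Omega\cap\mathcal B_\xi$ contains a ball of radius comparable to $\delta$. Scaling therefore gives
\[
 \|\partial^\alpha P_\xi v\|_{L^\infty(\mathcal B_\xi)}\le C\delta^{-|\alpha|-d/r}\|v\|_{L^r(\Omega\cap\mathcal B_\xi)}.
\]
The first bound in \eqref{propS} follows from the bounded overlap of the balls. The second follows by subtracting local Taylor polynomials, which $S$ reproduces.

\medskip\noindent
{\bf Stage boundary values.} Given the approximation $U^n\in X_0$ of $u(t_n)$, we set
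\begin{equation}\label{defG}
 G_i^n:=\sum_{j=0}^pk^j(A^j\one)_i\,g^{(j)}(t_n)+\sum_{j=3}^pk^j\,B\,N_{i,j}(t_n,SU^n).
\end{equation}
{\bf Time-discrete problem.} Starting from $U^0=u_0$, find $U_i^n\in X_1$ and $U^{n+1}\in X_0$ such that
\begin{equation}\label{scheme}
\begin{gathered}
 U_i^n=U^n+k\sum_ja_{ij}F(t_{nj},U_j^n),\qquad BU_i^n=G_i^n,\qquad i=1,\dots,s,\\
 U^{n+1}=U^n+k\sum_jb_jF(t_{nj},U_j^n).
\end{gathered}
\end{equation}

\begin{remark}
The RK method applied to $Bu'=g'$ produces the stage values $g(t_n)+k\sum_ja_{ij}g'(t_{nj})$. For Radau IIA methods these are, up to quadrature, the projected data of \cite{VR}. Now treat $g'$ in the same way, then $g''$, and so on, and freeze $g^{(p)}$ at $t_n$. The result is the first sum in \eqref{defG}.

The second sum is known before the step begins, so the stage equations keep their usual structure. If $B$ is a local boundary operator, only the fits next to $\partial\Omega$ are needed. The operators $N_{i,j}$ can be evaluated from \eqref{defy} and \eqref{defD} by arithmetic with truncated power series.
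\end{remark}

We compare the stages with the smooth functions
\[
 Y_i^n:=\sum_{j=0}^pk^jy_{i,j}(t_n,u(t_n)).
\]
Their defects are
\[
 \tau_i^n:=Y_i^n-u(t_n)-k\sum_ja_{ij}F(t_{nj},Y_j^n),\qquad
 \tau^n:=u(t_{n+1})-u(t_n)-k\sum_jb_jF(t_{nj},Y_j^n).
\]

\begin{lemma}\label{lem:cons}
Let Assumption~\ref{ass}(i) hold. Then
\begin{equation}\label{defects}
 \|Y_i^n-u(t_n)\|_{C^\mu}\le Ck,\qquad \|\tau_i^n\|_{L^\infty}+\|\tau^n\|_{L^\infty}\le Ck^{p+1}.
\end{equation}
Moreover, $G_i^n=B(Y_i^n+\eta_i^n)$, where
\begin{equation}\label{defeta}
 \eta_i^n:=\sum_{j=3}^pk^j\big[N_{i,j}(t_n,SU^n)-N_{i,j}(t_n,u(t_n))\big].
\end{equation}
\end{lemma}
\begin{proof}
The coefficients of $Y_i^n$ are bounded in $C^\mu(\bar\Omega)$, which gives the first estimate. For fixed $t_n$ and $x$, it follows that $F(t_n+c_jk,Y_j^n)(x)$ is a smooth function of $k$ with uniformly bounded derivatives. By \eqref{defy}, the Taylor coefficients of $\tau_i^n(x)$ vanish up to order $p$.

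The Taylor coefficients of $k\sum_jb_jF(t_{nj},Y_j^n)$ are the usual linear combinations of elementary differentials of $F$. Their derivation uses only the chain rule \cite[Section II.2]{HNW}. By the order conditions, the coefficient of $k^j$ equals $D_j(t_n,u(t_n))/j!$ for $1\le j\le p$. The bound for $\tau^n$ now follows from \eqref{timeder}.

Finally, \eqref{timeder} gives $BD_j(t_n,u(t_n))=g^{(j)}(t_n)$ for $j\le p$. Inserting this and \eqref{defN} into \eqref{defG} gives the last claim.
\end{proof}

As in \cite{VR}, we have thus obtained a comparison function that satisfies the discrete constraint exactly: $U_i^n-Y_i^n-\eta_i^n\in V$.

\section{Error analysis for the time-discrete formulation}\label{sec:error}
We first estimate $\eta_i^n$. Then we prove a perturbation result, which is used again in Section~\ref{sec:full}, and derive the error bounds. We put
\[
 \kappa:=p-1+\frac{d}{\mu r},\qquad\text{so that}\quad 2<\kappa<p .
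\]

\subsection{The error in the constraint}
\begin{lemma}\label{lem:eta}
Let Assumption~\ref{ass}(i) hold and let $\|U^n-u(t_n)\|_0\le2k^\kappa$. Then
\begin{equation}\label{etabound}
 \|\eta_i^n\|_0+k\|\eta_i^n\|_1\le Ck\big(\|U^n-u(t_n)\|_0+k^p\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $\eps=\|U^n-u(t_n)\|_0+k^p$ and
\[
 z:=SU^n-u(t_n)=S(U^n-u(t_n))+(Su(t_n)-u(t_n)).
\]
By \eqref{propS} and $\delta^\mu=\Lambda^\mu k$ we have, for $l\le\mu p$,
\[
 \|z\|_{W^{l,r}}\le C\delta^{-l}\eps,\qquad
 \|z\|_{W^{l,\infty}}\le C\delta^{-l}(\delta^{-d/r}k^\kappa+k^p)\le C\delta^{-l}k^{p-1}.
\]
Fix $3\le j\le p$ and put $w=J^{\mu(j-1)}z$. For $|\alpha|\le\mu$ we obtain
\begin{equation}\label{jets}
 \|\partial^\alpha w\|_{L^r}\le C\delta^{-|\alpha|}k^{1-j}\eps,\qquad
 \|\partial^\alpha w\|_{L^\infty}\le C\delta^{-|\alpha|}k^{p-j}\le C\delta^{-|\alpha|}.
\end{equation}
By Lemma~\ref{lem:order}, $N_{i,j}(t,v)=\mathsf n(t,x,J^{\mu(j-1)}v)$ with smooth $\mathsf n$. Let $\nabla\mathsf n$ denote the derivative with respect to the last argument. The bracket in \eqref{defeta} equals $\Theta w$, where
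\[
 \Theta=\int_0^1\nabla\mathsf n\big(t_n,x,J^{\mu(j-1)}u(t_n)+\sigma w\big)\,d\sigma .
\]
The chain rule and the second bound in \eqref{jets} give $\|\partial^\alpha\Theta\|_{L^\infty}\le C\delta^{-|\alpha|}$ for $|\alpha|\le\mu$. Leibniz' rule and the first bound then give
\[
 k^j\|\partial^\alpha(\Theta w)\|_{L^r}\le C\delta^{-|\alpha|}k\eps .
\]
Summation over $j$ yields \eqref{etabound}.
\end{proof}

\begin{remark}
The factor $k$ on the right of \eqref{etabound} is due to the differentiated data. If the whole of $y_{i,j}$ were evaluated on $SU^n$, the operators would have order $\mu j$ and the argument would give only $C\eps$. This would be a perturbation of relative size one in every step.
\end{remark}

\subsection{Stability}
Let $Z_1\subset Z_0$ be Banach spaces and let $L_n:Z_1\to Z_0$ be uniformly bounded. Matrices act on stage vectors, and operators act componentwise.

\begin{definition}\label{def:stable}
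The RK method is \emph{stable for $(L_n)$} if, for all sufficiently small $k$, the operators $I-kAL_n:Z_1^s\to Z_0^s$ have inverses $\cS_n$, and if these and $R_n:=I+kb^TL_n\cS_n\one$ satisfy
\begin{align}
 \|\cS_nf\|_0+k\|\cS_nf\|_1&\le C\|f\|_0,\label{L1}\\
 \|R_{n-1}\cdots R_mv\|_0&\le C\|v\|_0,\qquad 0\le m<n\le T/k .\label{L2}
\end{align}
\end{definition}

For $L_n=L(t_n)$ from \eqref{defL}, this is a property of the unmodified method with homogeneous boundary conditions.

\begin{lemma}\label{lem:pert}
Let the method be stable for $(L_n)$. Let $e^0=0$ and $\eps_n:=\|e^n\|_0+k^p$. Suppose that, whenever $\|e^n\|_0\le k^\kappa$, the next step is described by
\begin{equation}\label{erroreq}
\begin{aligned}
 E&=\one e^n+kA\big(L_nE+\Phi(E)\big)+\beta,\qquad E\in Z_1^s,\\
 e^{n+1}&=e^n+kb^T\big(L_nE+\Phi(E)\big)+\beta'.
\end{aligned}
\end{equation}
Here $\beta,\beta',\Phi$ may depend on $n$ and $e^n$. Assume that, for $\|E\|_1,\|\tilde E\|_1\le1$,
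\begin{gather}
 \|\beta\|_0+\|\beta'\|_0+k\|\Phi(0)\|_0\le Ck\eps_n,\label{H1}\\
 \|\Phi(E)-\Phi(\tilde E)\|_0\le C\big(k+\|E\|_1+\|\tilde E\|_1\big)\|E-\tilde E\|_1+C\|E-\tilde E\|_0 .\label{H2}
\end{gather}
Then there are $\varrho,k_0>0$ such that, for $k\le k_0$, each step has exactly one solution with $\|E\|_1\le\varrho$, and
\[
 \|e^n\|_0+\|E\|_0+k\|E\|_1\le Ck^p .
\]
\end{lemma}
\begin{proof}
Suppose that $\|e^m\|_0\le k^\kappa$ for all $m\le n$. Then $\eps_n\le2k^2$. Write $|E|_k=\|E\|_0+k\|E\|_1$. The first equation in \eqref{erroreq} is the fixed point problem for
\[
 \mathcal T(E)=\cS_n\big(\one e^n+kA\Phi(E)+\beta\big).
\]
By \eqref{L1} and \eqref{H2}, on the set $\|E\|_1\le\varrho$ the map $\mathcal T$ has Lipschitz constant $C(k+\varrho)$ with respect to $|\cdot|_k$. We choose $\varrho$ and $k_0$ so that this constant is at most $\frac12$, which gives uniqueness.

By \eqref{H1} we have $|\mathcal T(0)|_k\le C_1\eps_n$. On the ball $|E|_k\le2C_1\eps_n$ we have $\|E\|_1\le4C_1k$, which is at most $\varrho$ for small $k$. Hence $\mathcal T$ maps this ball into itself and has a fixed point $E$ there. For this fixed point, \eqref{H1} and \eqref{H2} give
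\[
 \|\Phi(E)\|_0\le C\eps_n+Ck\|E\|_1+C\|E\|_0\le C\eps_n .
\]
Inserting $E=\mathcal T(E)$ into the second equation of \eqref{erroreq} yields $e^{n+1}=R_ne^n+\sigma^n$, where
\[
 \sigma^n=kb^TL_n\cS_n\big(kA\Phi(E)+\beta\big)+kb^T\Phi(E)+\beta' .
\]
By \eqref{L1} the operator $kL_n\cS_n$ is uniformly bounded, so $\|\sigma^n\|_0\le Ck\eps_n$. From \eqref{L2} we obtain
\[
 \|e^{n+1}\|_0\le Ck\sum_{m\le n}\big(\|e^m\|_0+k^p\big).
\]
Gronwall's lemma gives $\|e^{n+1}\|_0\le C_2k^p$, with $C_2$ independent of $n$ and $k$. Since $\kappa<p$, this is at most $k^\kappa$ for small $k$, which closes the induction.
\end{proof}

We call the method \emph{$A(\theta)$-stable} if $I-zA$ is invertible and $|R(z)|\le1$ for all $z\in\Sigma_\theta$. For $\theta=\pi/2$ we call it \emph{$A$-stable}. The next lemma is of a known type, cf.\ \cite{GP}. We include a proof.

\begin{lemma}\label{lem:stab}
Let $A$ be invertible and $L_n=L(t_n)$. The method is stable for $(L_n)$ in each of the following cases.
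\begin{itemize}
\item[(a)] Condition (D) holds and the method is $A$-stable.
\item[(b)] Condition (P) holds, the method is $A(\theta)$-stable for some $\theta\in(\vartheta,\pi/2]$, and $|R(\infty)|<1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda$ be an eigenvalue of $A$. Then $1/\lambda\notin\Sigma_\theta$. In both cases $(1-k\lambda L_n)^{-1}$ and $kL_n(1-k\lambda L_n)^{-1}$ are therefore uniformly bounded in $Z_0$. Bringing $A$ to triangular form gives \eqref{L1}. Note also that $R_n=R(kL_n)$.

(a) Von Neumann's inequality \cite[Section IV.11]{HW} gives $|R_nv|_{t_n}\le|v|_{t_n}$. Changing the norm from one step to the next costs a factor $1+Ck$. This proves \eqref{L2}.

(b) The powers $R_m^l$ are uniformly bounded \cite[Chapter 9]{Thomee}. We need a smoothing estimate in addition. Fix $\theta'\in(\vartheta,\theta)$. By consistency and the maximum principle there are $c_0>0$ and $\gamma\in(0,1)$ such that, on $\partial\Sigma_{\theta'}$,
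\[
 |R(z)|\le e^{-c_0|z|}\quad\text{for }|z|\le1,\qquad
 |R(z)^l-R(\infty)^l|\le Cl\gamma^{l}/|z|\quad\text{for }|z|\ge1 .
\]
Apply the Dunford integral over $\partial\Sigma_{\theta'}$ to the function $z(1-z)^{-1}(R(z)^l-R(\infty)^l)$. Since $|R(\infty)|<1$, this gives
\[
 \|kL_m(1-kL_m)^{-1}R_m^l\|\le C/(l+1).
\]
The operator $(1-kL_m)\cS_m$ is uniformly bounded and commutes with the resolvent of $L_m$. Hence
\begin{equation}\label{smoothing}
 \|\cS_m\one R_m^lv\|_1\le\frac{C}{k(l+1)}\|v\|_0,\qquad lk\le T .
\end{equation}
From $R_j=R(\infty)+b^TA^{-1}\cS_j\one$ we obtain
\[
 R_j-R_m=b^TA^{-1}\cS_j\,kA(L_j-L_m)\,\cS_m\one .
\]
Together with \eqref{smoothing} and the Lipschitz continuity of $L$, this gives $\|(R_j-R_m)R_m^{j-m}\|\le Ck$ for $j\ge m$. The products $Q_{n,m}=R_{n-1}\cdots R_m$, with $Q_{n,n}=I$, satisfy
\[
 Q_{n,m}=R_m^{n-m}+\sum_{j=m}^{n-1}Q_{n,j+1}(R_j-R_m)R_m^{j-m}.
\]
Gronwall's lemma, applied backwards in $m$, proves \eqref{L2}.
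\end{proof}

\subsection{Optimal error bounds}
\begin{theorem}\label{thm:abstract}
Let Assumption~\ref{ass} hold. Let the RK method have classical order $p\ge3$ and be stable for the operators $L(t_n)$ from \eqref{defL}. Then, for every $\Lambda>0$ and all sufficiently small $k$, the scheme \eqref{defG}--\eqref{scheme} has a solution. Its stages are unique in a ball of $X_1$ around $u(t_n)$ whose radius does not depend on $k$, and
\begin{equation}\label{mainbound}
 \|U^n-u(t_n)\|_0+\|U_i^n-Y_i^n\|_0+k\|U_i^n-Y_i^n\|_1\le Ck^p,\qquad t_n\le T .
\end{equation}
\end{theorem}
\begin{proof}
Put $e^n=U^n-u(t_n)$ and suppose that $\|e^n\|_0\le k^\kappa$. Write $U_i^n=Y_i^n+\eta_i^n+E_i$. By Lemma~\ref{lem:cons}, the constraint in \eqref{scheme} is equivalent to $E_i\in V$. Hence \eqref{scheme} is equivalent to \eqref{erroreq}, with $Z_1=V$, $Z_0=X_0$ and
\[
 \Phi_j(E)=F(t_{nj},Y_j^n+\eta_j^n+E_j)-F(t_{nj},Y_j^n)-L(t_n)E_j,\qquad
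 \beta_i=-\eta_i^n-\tau_i^n,\qquad\beta'=-\tau^n .
\]
Lemma~\ref{lem:eta} gives $\|\eta_i^n\|_0\le Ck\eps_n$ and $\|\eta_i^n\|_1\le C\eps_n\le Ck$. By Assumption~\ref{ass}(ii) we have $\|\Phi(0)\|_0\le C\|\eta^n\|_1$. Together with \eqref{defects}, this proves \eqref{H1}.

For $\hat E$ on the segment between $E$ and $\tilde E$, the same assumption gives
\[
 \|F'(t_{nj},Y_j^n+\eta_j^n+\hat E_j)-F'(t_n,u(t_n))\|_{X_1\to X_0}\le C\big(k+\|E\|_1+\|\tilde E\|_1\big).
\]
This proves \eqref{H2}, whose last term accounts for the shift $\omega$. Lemma~\ref{lem:pert} now gives all the claims.
\end{proof}

Combining this theorem with Lemma~\ref{lem:stab} gives the main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass}(i) hold, and let the RK method have classical order $p\ge3$ and an invertible matrix $A$. The scheme \eqref{defG}--\eqref{scheme} converges with order $p$, in the sense of \eqref{mainbound}, in the following cases:
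\begin{itemize}
\item[(a)] for Examples~\ref{ex:nls} and~\ref{ex:hyp}, in $L^2(\Omega)$, if the method is $A$-stable;
\item[(b)] for Example~\ref{ex:par}, in $L^r(\Omega)$ for any $r\in(d,\infty)$, if the method is $A(\theta)$-stable for some $\theta>0$ and $|R(\infty)|<1$.
\end{itemize}
\end{theorem}

\begin{remark}
The stage order does not enter, so the theorem covers singly diagonally implicit methods of any order that have the stated stability. The $q$-stage Radau IIA method is DG time stepping with Radau quadrature. For $q\ge2$ it attains the nodal order $2q-1$. In the linear setting of \cite{VR} this order requires, in general, that certain derivatives of $u$ satisfy homogeneous boundary conditions. No such condition is needed here.
\end{remark}

\section{Fully discrete problem}\label{sec:full}
In this section $r=2$ and $u$ is assumed to be smooth. Let $X_h\subset L^2(\Omega)$ be a space of piecewise polynomials of degree $m$, and let $P$ be the $L^2$ projection onto $X_h$. Let $F_h(t,w,G)$ be a spatial discretization of $F$ in which the boundary data $G$ are imposed weakly. With $G_i^n$ from \eqref{defG}, the scheme is
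\begin{equation}\label{full}
 U_i^n=U^n+k\sum_ja_{ij}F_h(t_{nj},U_j^n,G_j^n),\qquad
 U^{n+1}=U^n+k\sum_jb_jF_h(t_{nj},U_j^n,G_j^n).
\end{equation}
We start from $U^0=\Pi u_0$. Here $\Pi$ is a linear map into $X_h$, specified below, with $\|y-\Pi y\|_0\le Ch^{m+1}\|y\|_{C^{m+1}}$. In both subsections $h^{m+1}\le Ck^p$ holds.

Put $e^n=U^n-\Pi u(t_n)$ and $U_i^n=\Pi Y_i^n+\xi_i+E_i$, where $\xi_i\in X_h$ is still to be chosen. Then \eqref{full} takes the form \eqref{erroreq} with
\begin{align*}
 \Phi_j(E)&=F_h(t_{nj},\Pi Y_j^n+\xi_j+E_j,G_j^n)-PF(t_{nj},Y_j^n)-L_nE_j,\\
 \beta_i&=(P-\Pi)(Y_i^n-u(t_n))-P\tau_i^n-\xi_i,\\
 \beta'&=(P-\Pi)(u(t_{n+1})-u(t_n))-P\tau^n .
\end{align*}
Apart from $\xi_i$, the terms in $\beta$ and $\beta'$ are $O(kh^{m+1}+k^{p+1})$. If $\|e^n\|_0\le k^\kappa$ and $k$ is small, then Lemma~\ref{lem:eta} applies and gives
\begin{equation}\label{etafull}
 \|\eta_i^n\|_{L^2}+k\|\eta_i^n\|_{H^\mu}\le Ck\eps_n .
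\end{equation}
To apply Lemma~\ref{lem:pert}, it remains to verify stability, the bound $\|\xi\|_0+k\|\Phi(0)\|_0\le Ck\eps_n$, and \eqref{H2}.

\subsection{Implicit methods with finite elements}
Consider Example~\ref{ex:nls} on a convex polytope. Let $X_h$ be the Lagrange finite element space of degree $m\ge1$ on a quasi-uniform mesh. We use Nitsche's method with a sufficiently large penalty $\sigma$:
\begin{gather*}
 \ell_h(G,\chi)=\int_{\partial\Omega}G\,(\sigma h^{-1}\chi-\partial_\nu\chi),\qquad
 a_h(w,\chi)=(\nabla w,\nabla\chi)-\int_{\partial\Omega}\partial_\nu w\,\chi+\ell_h(w,\chi),\\
 (F_h(t,w,G),\chi)=\zeta\big(\ell_h(G,\chi)-a_h(w,\chi)\big)+(\phi(t,\cdot,w),\chi),
\end{gather*}
for real valued $\chi\in X_h$. Define $\Delta_h$ by $(\Delta_hw,\chi)=-a_h(w,\chi)$, and let $\Pi$ be the Ritz projection for $a_h$. It satisfies the standard estimate $\|y-\Pi y\|_0\le Ch^l\|y\|_{H^l}$ for $2\le l\le m+1$, cf.\ \cite[Chapter 2]{Thomee}.

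\begin{theorem}\label{thm:fem}
Let the RK method be $A$-stable, with invertible $A$ and order $p\ge3$. For all sufficiently small $k$ and all $h$ with $h^2\le k$ and $h^{m+1}\le k^p$, the scheme \eqref{full} has a locally unique solution, and
\[
 \|U^n-u(t_n)\|_{L^2}\le Ck^p .
\]
The constant, and the bound on $k$, are independent of $h$.
\end{theorem}
\begin{proof}
Take $Z_0=Z_1=X_h$ with $\|w\|_1:=\|\Delta_hw\|_0$, and $L_n=\zeta\Delta_h$. Condition (D) holds uniformly in $h$, so Lemma~\ref{lem:stab} gives stability.

Choose $\xi_i=\Pi\eta_i^n$. By \eqref{etafull} and $h^2\le k$,
\[
 \|\xi_i\|_0\le\|\eta_i^n\|_0+Ch^2\|\eta_i^n\|_{H^2}\le Ck\eps_n .
\]
For $y\in H^2(\Omega)$ we have $\ell_h(By,\chi)-a_h(\Pi y,\chi)=(\Delta y,\chi)$. We use this with $y=Y_j^n+\eta_j^n$, for which $By=G_j^n$, and obtain
\[
 \Phi_j(E)=\zeta P\Delta\eta_j^n+P\big[\phi(t_{nj},\cdot,\Pi(Y_j^n+\eta_j^n)+E_j)-\phi(t_{nj},\cdot,Y_j^n)\big].
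\]
Since $d\le3$, nodal interpolation and an inverse inequality give $\|\Pi y\|_{L^\infty}\le C\|y\|_{H^2}$. Every $w\in X_h$ equals $\Pi y$ for the function $y\in H^2\cap H^1_0$ with $\Delta y=\Delta_hw$. Hence $\|w\|_{L^\infty}\le C\|w\|_1$, and the arguments of $\phi$ are uniformly bounded when $\|E\|_1\le1$. It follows that
\[
 \|\Phi(0)\|_0\le C(\eps_n+h^{m+1})\le C\eps_n,\qquad
 \|\Phi(E)-\Phi(\tilde E)\|_0\le C\|E-\tilde E\|_0 .
\]
Lemma~\ref{lem:pert} completes the proof.
\end{proof}

The two conditions on $h$ only require the mesh to be fine enough. There is no upper bound on $k$ in terms of $h$.

\subsection{Explicit methods with DG in space}
We now turn to explicit methods for hyperbolic problems, which are the subject of \cite{CGAD,AGC}. Consider $u'=-M(u)u_x$ as in Example~\ref{ex:hyp}. We assume that $M$ is symmetric and that $\nu_xM(u(t,x))$ is positive definite on $\ker B_x$ for $x=0,1$.

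Let $X_h$ consist of the discontinuous piecewise polynomials of degree $m\ge p$ on a uniform mesh. At interior nodes, $[w]$ denotes the right minus the left limit and $\{w\}$ their mean. For a matrix field $\mathsf M$ and a fixed $\alpha\ge0$ define
\begin{align*}
 (\cD_h(\mathsf M)w,\chi)={}&-\sum_{\text{cells}}\int\mathsf Mw_x\cdot\chi
 -\sum_{\text{interior nodes}}\big(\{\mathsf M\}[w]\cdot\{\chi\}+\alpha[w]\cdot[\chi]\big)\\
 &-\sigma\sum_{x=0,1}B_xw(x)\cdot B_x\chi(x),\\
 (F_h(w,G),\chi)={}&(\cD_h(M(w))w,\chi)+\sigma\sum_{x=0,1}G_x\cdot B_x\chi(x).
\end{align*}
We take $\sigma$ so large that $\frac12\nu_xM(u)+\sigma B_x^TB_x\ge0$ at both end points. Let $\Pi$ be the continuous Lagrange interpolant of degree $m$.

We assume that the stability polynomial has the following property. There are $\ell\in\mathbb N$ and $\lambda_0>0$ such that
\begin{equation}\label{strong}
 \|R(Z)^\ell\|\le1\quad\text{for every real matrix $Z$ with }Z+Z^T\le0,\ \|Z\|\le\lambda_0 ,
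\end{equation}
where $\|\cdot\|$ is the spectral norm. For the classical fourth order RK method, \eqref{strong} holds with $\ell=2$ by a theorem of Sun and Shu \cite{SS}.

\begin{theorem}\label{thm:dg}
Let the RK method be explicit, have order $p\ge3$ and satisfy \eqref{strong}. Let $k/h$ be fixed such that $k\|\cD_h(M(u(t)))\|\le\lambda_1<\lambda_0$ for all $t$ and $h$. Then, for all sufficiently small $k$, the solution of \eqref{full} satisfies
\[
 \|U^n-u(t_n)\|_{L^2}\le Ck^p .
\]
\end{theorem}
\begin{proof}
Take $Z_0=Z_1=X_h$ with $\|w\|_1:=h^{-1}\|w\|_0$. Take $\xi_i=0$ and $L_n=\cD_h(M(u(t_n)))-\omega$. Inverse inequalities give
\begin{equation}\label{inverse}
 \|w\|_{L^\infty}\le C\|w\|_1,\qquad
 \|(\cD_h(\mathsf M)-\cD_h(\tilde{\mathsf M}))w\|_0\le C\|\mathsf M-\tilde{\mathsf M}\|_{L^\infty}\|w\|_1 .
\end{equation}
Integration by parts on each cell and the choice of $\sigma$ show that
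\[
 (\cD_h(M(u))w,w)\le\tfrac12\int_\Omega w\cdot(M(u))_x\,w .
\]
Thus $L_n$ is dissipative for large $\omega$, and $k\|L_n\|\le\lambda_0$ for small $k$. The bound \eqref{L1} holds because $A$ is nilpotent. By \eqref{inverse} we have $\|kL_{n+1}-kL_n\|\le Ck$. Hence $R_{n+\ell-1}\cdots R_n=R_n^\ell+O(k)$, and \eqref{L2} follows from \eqref{strong}.

The function $\Pi Y_j^n$ is continuous, and $G_j^n-B\Pi Y_j^n=B\eta_j^n$. The trace inequality and \eqref{etafull} give
\[
 |B\eta_j^n|\le C\big(k^{-1/2}\|\eta_j^n\|_{L^2}+k^{1/2}\|\eta_j^n\|_{H^1}\big)\le Ck^{1/2}\eps_n .
\]
Therefore $\|\Phi(0)\|_0\le C(h^m+h^{-1/2}|B\eta^n|)\le C\eps_n$.

Finally, let $w=\Pi Y_j^n+E_j$ and $\tilde w=\Pi Y_j^n+\tilde E_j$. Then
\begin{align*}
 \Phi_j(E)-\Phi_j(\tilde E)={}&\big[\cD_h(M(w))-\cD_h(M(u(t_n)))+\omega\big](E_j-\tilde E_j)\\
 &+\big[\cD_h(M(w))-\cD_h(M(\tilde w))\big](\Pi Y_j^n+\tilde E_j).
\end{align*}
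We have $\|w-u(t_n)\|_{L^\infty}\le C(k+\|E\|_1)$. The contribution of $\Pi Y_j^n$ is at most $C\|E-\tilde E\|_0$, because $\Pi Y_j^n$ has no jumps and a bounded derivative. The other terms are bounded by \eqref{inverse}. This proves \eqref{H2}.

Lemma~\ref{lem:pert} now applies. The solution it provides is the computed one, since explicit stage equations are uniquely solvable.
\end{proof}

The CFL condition in this theorem involves only the linearized operator with homogeneous boundary data.

\section{Conclusion and outlook}\label{sec:outlook}
The stage boundary values \eqref{defG} remove order reduction for RK methods of arbitrary order on nonlinear problems. The differentiated constraint supplies the stiff part of the correction from the data. The rest is read off from the numerical solution and perturbs each step only by a relative amount $O(k)$. This gives the classical order for the time-discrete problem (Theorems~\ref{thm:abstract} and~\ref{thm:main}) and for two fully discrete schemes (Theorems~\ref{thm:fem} and~\ref{thm:dg}).

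Several questions are left open. The results are asymptotic and assume constant steps and solutions that are smooth up to $t=0$. We have not carried out numerical experiments, and a good choice of $\Lambda$ in practice needs study. We have verified stability for implicit methods only when $A$ is invertible. Hyperbolic systems in several space dimensions violate the condition $\mu r>d$ for $r=2$ and are not covered. Neither is the incompressibility constraint, for which the operators $N_{i,j}$ become nonlocal.

\begin{thebibliography}{99}\small
\bibitem{AGC} S.~Abarbanel, D.~Gottlieb, M.~H.~Carpenter, On the removal of boundary errors caused by Runge--Kutta integration of nonlinear partial differential equations, SIAM J. Sci. Comput. 17 (1996).
\bibitem{Agmon} S.~Agmon, On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems, Comm. Pure Appl. Math. 15 (1962).
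\bibitem{AL} G.~Akrivis, S.~Larsson, Error analysis for discontinuous Galerkin time-stepping methods for nonlinear parabolic equations via maximal regularity, arXiv:2412.08375.
\bibitem{AM} I.~Alonso-Mallo, Runge--Kutta methods without order reduction for linear initial boundary value problems, Numer. Math. 91 (2002).
\bibitem{AMC} I.~Alonso-Mallo, B.~Cano, Efficient time integration of nonlinear partial differential equations by means of Rosenbrock methods, Mathematics 9 (2021).
\bibitem{ACP} C.~Arranz-Sim\'on, B.~Cano, C.~Palencia, Rational methods for abstract semilinear problems without order reduction, preprint (2025).
\bibitem{BKSS} A.~Biswas, D.~I.~Ketcheson, B.~Seibold, D.~Shirokoff, Design of DIRK schemes with high weak stage order, Commun. Appl. Math. Comput. Sci. 18 (2023).
\bibitem{CM} B.~Cano, M.~J.~Moreta, Solving reaction-diffusion problems with explicit Runge--Kutta exponential methods without order reduction, ESAIM Math. Model. Numer. Anal. 58 (2024).
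\bibitem{CGAD} M.~H.~Carpenter, D.~Gottlieb, S.~Abarbanel, W.-S.~Don, The theoretical accuracy of Runge--Kutta time discretizations for the initial boundary value problem: a study of the boundary error, SIAM J. Sci. Comput. 16 (1995).
\bibitem{DVHB} M.~von Danwitz, I.~Voulis, N.~Hosters, M.~Behr, Time-continuous and time-discontinuous space-time finite elements for advection-diffusion problems, arXiv:2206.01423.
\bibitem{GP} C.~Gonz\'alez, C.~Palencia, Stability of time-stepping methods for abstract time-dependent parabolic problems, SIAM J. Numer. Anal. 35 (1998).
\bibitem{GLCG} V.~Gonz\'alez-Tabernero, J.~G.~L\'opez-Salas, M.~J.~Castro-D\'iaz, J.~A.~Garc\'ia-Rodr\'iguez, Boundary treatment for high-order IMEX Runge--Kutta local discontinuous Galerkin schemes for multidimensional nonlinear parabolic PDEs, SIAM J. Sci. Comput. 46 (2024).
\bibitem{HNW} E.~Hairer, S.~P.~N{\o}rsett, G.~Wanner, Solving Ordinary Differential Equations I, 2nd ed., Springer, 1993.
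\bibitem{HW} E.~Hairer, G.~Wanner, Solving Ordinary Differential Equations II, 2nd ed., Springer, 1996.
\bibitem{KLL} P.~C.~Kunstmann, B.~Li, C.~Lubich, Runge--Kutta time discretization of nonlinear parabolic equations studied via discrete maximal parabolic regularity, Found. Comput. Math. 18 (2018).
\bibitem{LO} C.~Lubich, A.~Ostermann, Runge--Kutta approximation of quasi-linear parabolic equations, Math. Comp. 64 (1995).
\bibitem{OR} A.~Ostermann, M.~Roche, Runge--Kutta methods for partial differential equations and fractional orders of convergence, Math. Comp. 59 (1992).
\bibitem{Pathria} D.~Pathria, The correct formulation of intermediate boundary conditions for Runge--Kutta time integration of initial boundary value problems, SIAM J. Sci. Comput. 18 (1997).
\bibitem{RSSZ} R.~R.~Rosales, B.~Seibold, D.~Shirokoff, D.~Zhou, Spatial manifestations of order reduction in Runge--Kutta methods for initial boundary value problems, Commun. Math. Sci. 22 (2024).
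\bibitem{SVH} J.~M.~Sanz-Serna, J.~G.~Verwer, W.~H.~Hundsdorfer, Convergence and order reduction of Runge--Kutta schemes applied to evolutionary problems in partial differential equations, Numer. Math. 50 (1986).
\bibitem{Strang} G.~Strang, Accurate partial difference methods II. Non-linear problems, Numer. Math. 6 (1964).
\bibitem{SS} Z.~Sun, C.-W.~Shu, Stability of the fourth order Runge--Kutta method for time-dependent partial differential equations, Ann. Math. Sci. Appl. 2 (2017).
\bibitem{TWSN} S.~Tan, C.~Wang, C.-W.~Shu, J.~Ning, Efficient implementation of high order inverse Lax--Wendroff boundary treatment for conservation laws, J. Comput. Phys. 231 (2012).
\bibitem{Thomee} V.~Thom\'ee, Galerkin Finite Element Methods for Parabolic Problems, 2nd ed., Springer, 2006.
\bibitem{VR} I.~Voulis, A.~Reusken, Discontinuous Galerkin time discretization methods for parabolic problems with linear constraints, arXiv:1801.06361.
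\bibitem{ZH} W.~Zhao, J.~Huang, Boundary treatment of implicit-explicit Runge--Kutta method for hyperbolic systems with source terms, J. Comput. Phys. 423 (2020).
\end{thebibliography}
\end{document}
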